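# Laplace, Oberth, Penrose and the Return of the Diver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the least total acceleration with which a body can come from infinity, pass a Kerr black hole and leave with a prescribed speed. The result holds for every spin and for arbitrary steering in three dimensions. It gives the exact maximal energy that such a diver can bring back, and the spin below which a diver starting from rest gains nothing.

## Proof of the theorem that the cheapest dives follow the unstable circular orbits

H. Stephani (*La Place, Weimar, Schiller and the Birth of Black Hole Theory*, arXiv, April 2003) reprints Laplace's escape calculation and reads Schiller's *Der Taucher* as a round trip into the ergosphere. The theorem below answers the escape question for that round trip.

The mass of the hole, the gravitational constant and the speed of light are 1, and the spin is $0\le a\le1$. A test body with four-velocity $u$ has specific energy $e=-g(u,\partial_t)$.

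A *flight* is a piecewise smooth path $\lambda\mapsto(x,u)$ on a compact interval, outside the horizon, with $u$ a future unit timelike vector and $dx/d\lambda=\kappa u$, $\kappa\ge0$. Pieces with $\kappa=0$ are instantaneous *kicks*. The *cost* is the integrated proper acceleration
$$\Lambda=\int|Du| .$$
A *dive from $e_0$ to $e_1$* is a flight that starts on a geodesic coming from infinity with specific energy $e_0$ and ends on one going to infinity with specific energy $e_1$.

For $e\ge1$ let $r_c(e)$ be the radius of the unstable prograde circular orbit of specific energy $e$. For $a=1$ put $r_c=1$.

> **Theorem.** For $1\le e_0\le e_1$, the infimum of the cost over all dives from $e_0$ to $e_1$ is
> $$\int_{e_0}^{e_1}\frac{de}{\sqrt{e^2-1+2/r_c(e)}} .$$
> For $a<1$ it is approached by a slow powered spiral from $r_c(e_0)$ down to $r_c(e_1)$. For $0<a<1$ and $e_0<e_1$ it cannot be approached by free flight with a bounded number of kicks.

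**1)** We use Boyer–Lindquist coordinates on $r>r_+=1+\sqrt{1-a^2}$, with $\Delta=r^2-2r+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Put $\ell=g(u,\partial_\varphi)$ and
$$X=(r^2+a^2)e-a\ell,\qquad P=\ell-ae\sin^2\theta,\qquad K=u_\theta^2+\frac{P^2}{\sin^2\theta}+a^2\cos^2\theta .$$
Then $X>0$, $\;X+aP=\Sigma e$, $\;P\le\sqrt K$, and
$$(\Sigma u^r)^2=R:=X^2-\Delta(r^2+K).$$
Along geodesics $e$, $\ell$ and $K$ are constant (Carter, Phys. Rev. 174 (1968) 1559), so $R$ is a polynomial in $r$.

We also need the circular equatorial orbits (Bardeen, Press and Teukolsky, Astrophys. J. 178 (1972) 347). Retrograde ones have $\ell-ae<0$. Prograde ones have $\ell-ae>0$, exist exactly outside the prograde photon radius $r_{\rm ph}$, and have specific energy
$$e_c(r)=\frac{r^2-2r+a\sqrt r}{r\sqrt D},\qquad D=r^2-3r+2a\sqrt r .$$
For $a<1$ we have $r_{\rm ph}>r_+$ and $D(r_{\rm ph})=0$. The function $e_c$ falls, with negative derivative, from $\infty$ to $1$ on $(r_{\rm ph},r_{\rm mb}]$, where $r_{\rm mb}=(1+\sqrt{1-a})^2\le4$. Its inverse there is $r_c$. For $a=1$ we have $e_c<1$ at all $r>1$.

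**2)** Since $Du\perp u$, every vector $V$ satisfies
$$|g(V,Du)|\le\sqrt{g(V,V)+g(V,u)^2}\;|Du| .$$
Put $G(r)=2/r-1$. The field $\partial_t$ is Killing and $g_{tt}=2r/\Sigma-1\le G$. Hence along any flight
$$|de|\le\sqrt{e^2+G(r)}\;d\Lambda .$$
Thrust is therefore more effective at greater depth. We must show that descending below $r_c(e)$ never pays once the return is counted.

**3)** Until step **8** let $0<a<1$. Write
$$\delta=\frac{\sqrt\Delta}{r},\qquad c=\frac ar,\qquad b=c+\frac1{\sqrt r},\qquad C=b^2-\delta^2 .$$
Then $G=c^2-\delta^2<C$, $\;C'=-3b\,r^{-3/2}$ and $\delta'>0$.

At $r_{\rm mb}$ one has $a=2\sqrt r-r$, so $\delta^2=2(1-r^{-1/2})^2\le\frac12$. For $r\le r_{\rm mb}$ it follows that $\Sigma\le\Delta+2r\le4r$, and thus
$$\delta^2\le\tfrac12\le 2r/\Sigma .$$
Steps **3**–**7** concern the range $r_+<r\le r_{\rm mb}$.

An equatorial velocity has time, radial and azimuthal components $(n,q,s)$ in Carter's orthonormal frame, with
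$$n=\sqrt{1+q^2+s^2},\qquad e=\delta n+cs,\qquad \ell-ae=rs,\qquad X=r^2\delta n .$$
For an arbitrary velocity at any latitude put $q=\delta\,g(u,\partial_r)$, so that $R=r^2\Delta q^2$. Define $s\ge0$ and $Z\ge\delta$ as functions of $(r,e,q)$ in three cases.

* **(I)** If $e\ge\delta\sqrt{1+q^2}$, let $s\ge0$ be the unique solution of $\delta\sqrt{1+q^2+s^2}+cs=e$, and let $Z=e+s/\sqrt r=\delta n+bs$. Thus $(n,q,s)$ is an equatorial velocity with the same $r$, $e$ and $q$.
* **(II)** If $\delta\le e\le\delta\sqrt{1+q^2}$, let $s=0$ and $Z=e$.
* **(III)** If $e\le\delta$, let $s=0$ and $Z=\delta$.

The definitions agree where the cases overlap. Since $c>0$, each extends smoothly beyond its closed domain. Now put
$$\Psi(r,e,q)=\log(Z+Y)+\Phi(r),\qquad Y=\sqrt{Z^2+C},\qquad \Phi'=\frac{3}{2r^{3/2}(b+\delta)} .$$
Here $Y\ge b>0$, and $\Psi$ is locally Lipschitz. Since $Z$ does not increase with $|q|$,
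$$\Psi(r,e,q)\le\Psi_0(r,e):=\Psi(r,e,0).$$

**4)** In cases I and II put $j=rs$, and regard $\Psi$ as a function of $(r,e,j)$ through $Z=e+jr^{-3/2}$. Then $\partial_j\Psi>0$, and
$$(\partial_r\Psi)_{e,j}=\frac{3}{2r^{3/2}Y}\Big(\frac{Y}{b+\delta}-\frac{b}{Z+Y}-s\Big).$$
Define $y\ge0$ by $Z=\delta\cosh y+b\sinh y$. Then $Y=b\cosh y+\delta\sinh y$ and $Z+Y=(b+\delta)\exp y$. Substituting,
$$(\partial_r\Psi)_{e,j}=\frac{3(\sinh y-s)}{2r^{3/2}Y}\ge0 .$$
The sign holds because $Z\ge\delta\sqrt{1+s^2}+bs$. In case I with $q=0$ there is equality.

In case III, $\Psi=\log(b+\delta)+\Phi$ depends on $r$ alone. By the formula for $C'$, its derivative is $\delta'/b>0$.

**5)** *In free inward motion $\Psi$ does not increase.* That is, along any geodesic with $q<0$ we have $d\Psi/dr\ge0$.

In cases II and III this is step **4**. In case I it remains to show $dj/dr\ge0$. The function $j(r)$ satisfies
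$$R(r)=\tilde R(r,e,j):=\tilde X^2-\Delta(r^2+j^2),\qquad \tilde X=r^2e-aj=r^2\delta n .$$
Since $\partial_j\tilde R=-2a\tilde X-2\Delta j<0$, we need $R'\le\partial_r\tilde R$. Using $K-j^2=(X^2-\tilde X^2)/\Delta$, we find
$$R'-\partial_r\tilde R=(X-\tilde X)\Big(4re-\frac{2(r-1)}{\Delta}(X+\tilde X)\Big).$$

The first factor is nonnegative. At fixed $r$ and $R$, the function
$$f(x)=x+a\sqrt{(x^2-R)/\Delta-r^2}$$
increases strictly for $x\ge\sqrt{R+\Delta r^2}$. As $e>0$ in case I, step **1** gives
$$f(X)=X+a\sqrt K\ge\Sigma e\ge r^2e=f(\tilde X).$$
So $X\ge\tilde X$.

The second factor is then nonpositive provided $(r-1)\tilde X\ge re\Delta$. Because $e\le(\delta+c)n$, it suffices that $r-1\ge r\delta(\delta+c)$. This is the inequality $r-a^2\ge a\sqrt\Delta$, which holds since $r>a^2$ and
$$(r-a^2)^2-a^2\Delta=r^2(1-a^2)\ge0 .$$

**6)** *At a fixed event, a change $Du$ of the velocity changes $\Psi$ by at most $|Du|$.*

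Since $d\Psi=dZ/Y$, we need $|dZ|\le Y|Du|$. In case III, $dZ=0$. In case II this follows from step **2** and $G<C$.

In case I, write $Z_e$ and $Z_q$ for the partial derivatives of $Z(r,e,q)$. Then $dZ=g(V,Du)$ with $V=-Z_e\partial_t+Z_q\delta\,\partial_r$, and
$$g(V,V)+g(V,u)^2=\Big[GZ_e^2+Z_q^2+(eZ_e+qZ_q)^2\Big]+\frac{a^2\cos^2\theta}{r^2}\Big(Z_q^2-\frac{2r}{\Sigma}Z_e^2\Big).$$

To evaluate the square bracket, consider the hyperboloid $n^2-q^2-s^2=1$. The functions $e=\delta n+cs$ and $q$ on it satisfy
$$|\nabla e|^2=G+e^2,\qquad \langle\nabla e,\nabla q\rangle=eq,\qquad |\nabla q|^2=1+q^2 .$$
The bracket is therefore $|\nabla Z|^2$. Since $Z=\delta n+bs$, it equals $C+Z^2=Y^2$.

For the other term, differentiating the equation for $s$ gives $s_e>0$ and $s_q=-(\delta q/n)s_e$. Hence $|Z_q|\le\delta Z_e$, and the term is nonpositive by step **3**. Step **2** now gives the claim.

**7)** We next minimize $\Psi_0$ over $r$. For $q=0$ and $e\ge\delta$ we have $s=\sinh y$, so $e+\sqrt{e^2+G}=(c+\delta)\exp y$. Thus
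$$\Psi_0(r,e)=\log(e+w)+\beta(r),\qquad w=\sqrt{e^2+G},\qquad \beta=\Phi+\log\frac{b+\delta}{c+\delta}.$$
In particular $\partial_e\Psi_0=1/w$ for $e>\delta$, while $\partial_e\Psi_0=0$ for $e<\delta$.

Let $e\ge1$. The derivative
$$\partial_r\Psi_0=\beta'(r)-\frac1{r^2w(e+w)}$$
is strictly increasing in $e$. To locate its zeros, let $j_0(r,e)>0$ be the value of $j$ at $q=0$, so that $\tilde R(r,e,j_0)=0$. The equality case of step **4** gives $\partial_r\Psi_0=\partial_j\Psi\cdot\partial_rj_0$. This vanishes exactly when $\partial_r\tilde R=0$, that is, when $r>r_{\rm ph}$ and $e=e_c(r)$.

Consequently $\partial_r\Psi_0$ is positive on $(r_c(e),r_{\rm mb}]$ and negative on $(r_{\rm ph},r_c(e))$. Having no further zero, it stays negative down to $r_+$. Therefore
$$\Psi_0(r,e)\ge S(e):=\Psi_0(r_c(e),e),\qquad S'(e)=\frac1{\sqrt{e^2+G(r_c(e))}} .$$
The integral in the theorem is $S(e_1)-S(e_0)$.

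**8)** Take any dive from $e_0$ to $e_1$. By adding free arcs we may assume that it starts and ends at $r>4$, and ends moving outward. It may turn round arbitrarily often, so we follow its record depth:
$$\rho(\lambda)=\min\Big(r_c(e_0),\ \min_{\lambda'\le\lambda}r(\lambda')\Big),\qquad h(\lambda)=\Psi_0(\rho(\lambda),e(\lambda)).$$
Both functions are Lipschitz, and initially $h=S(e_0)$. Let $A$ be the set of parameters where $r=\rho$ and $u^r<0$.

Almost everywhere outside $A$ we have $\rho'=0$. Since $r\ge\rho$ and $G$ decreases, steps **2** and **7** give $h'\le\Lambda'$ there.

On each component of $\{u^r<0\}$ the radius does not increase. The part of $A$ in that component is therefore empty, or an interval ending where the component ends. Let its ends be $\lambda_1<\lambda_2$. Then $r=\rho\le r_{\rm mb}$ on $[\lambda_1,\lambda_2]$, and $q(\lambda_2)=0$. Hence
$$\Psi(\lambda_1)\le h(\lambda_1),\qquad \Psi(\lambda_2)=h(\lambda_2).$$
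Almost everywhere on this interval, the derivative of $\Psi$ along the flight is that of one of the three smooth formulas valid at the point. It is the sum of a free part, controlled by step **5**, and a thrust part, controlled by step **6**.

Sum over these countably many intervals and add the integral of $h'$ over the complement. With $\rho_1$ the final value of $\rho$, we obtain
$$S(e_1)\le\Psi_0(\rho_1,e_1)\le S(e_0)+\Lambda-L,\qquad L=\int_A\Big(\frac{d\Psi}{dr}\Big)_{\rm free}|dr|\ \ge0 .$$
This proves the lower bound for $0<a<1$.

**9)** We show that the bound is approached for $0\le a<1$. On the equatorial plane let $U$ be the four-velocity field of the prograde circular orbits, and let $N=\delta\,\partial_r$. These are orthogonal unit fields with $\nabla_UU=\nabla_NN=0$. Follow an integral curve of
$$u=\sqrt{1+\varepsilon^2}\,U-\varepsilon N .$$

Its acceleration is $-\varepsilon\sqrt{1+\varepsilon^2}\,(\nabla_UN+\nabla_NU)$. This vector is tangent to the equatorial plane and orthogonal to $U$ and $N$. It is thus parallel to the projection of $\partial_t$ orthogonal to $U$, which has length $\sqrt{e_c^2+G}$. Since $e=\sqrt{1+\varepsilon^2}\,e_c(r)$,
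$$d\Lambda=\sqrt{1+\varepsilon^2}\;\frac{|de_c|}{\sqrt{e_c^2+G}} .$$
Run this spiral from $r_c(e_0)+\varepsilon$ to $r_c(e_1)+\varepsilon$. As $\varepsilon\to0$ its cost tends to the integral in the theorem.

It remains to join its ends to infinity. An equatorial geodesic with the constants of the circular orbit of energy $e\ge1$ has
$$R=r\,(r-r_c)^2\Big((e^2-1)r+\frac{2(\ell-ae)^2}{r_c^2}\Big),$$
which is positive for $r>r_c(e)$. One such geodesic comes from infinity and winds onto the circle, and another unwinds from it to infinity. At $r_c+\varepsilon$ their velocities tend to $U$. The two joining kicks therefore have costs tending to zero.

**10)** Two endpoint cases remain.

For $a=0$, take a dive with ends at $r>4$, moving outward at the last. After renormalizing $u$, it is a flight in the Kerr metric with small $a>0$. Kicks of vanishing cost at its ends restore $e_0$ and $e_1$. Step **8** applies to this flight, and letting $a\to0$ gives the lower bound.

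For $a=1$ the lower bound follows from step **2**, since $G<1$. For $e\ge1$, the turning-point value $j_0(r,e)$ has no critical point on $r>1$, because no prograde circular orbit has this energy. It tends to infinity with $r$, so it is increasing. Every $r>1$ is thus the pericentre of a scattering geodesic of energy $e$. One tangential kick there costs $\int_{e_0}^{e_1}de/\sqrt{e^2+G(r)}$, and we let $r\to1$.

**11)** Finally, let $0<a<1$ and $e_0<e_1$. Suppose that a sequence of dives, each made of geodesic arcs and a bounded number of kicks, approaches the infimum. By steps **7** and **8**, $\rho_1\to r_c(e_1)$ and $L\to0$.

Pass to a subsequence in which a fixed interval $J\subset(r_c(e_1),r_c(e_0))$ is crossed at record depth by a single geodesic arc. The energies of these arcs are bounded by step **2**, so $s$, $Z$ and $Y$ are bounded on $J$. The integrand of $L$ tends to zero in measure on $J$. By steps **4** and **5**, the three cases behave as follows.

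* In case III the integrand is bounded away from zero.
* In case II it is small only where $e-\delta(r)$ is small, and $\delta'>0$.
* In case I it is small only where $Z-\delta\sqrt{1+s^2}-bs=\delta\,(n-\sqrt{1+s^2})$ is small, that is, where $q$ is small.

Hence cases II and III occupy sets of vanishing measure, and $R=r^2\Delta q^2\to0$ in measure on $J$. For polynomials of degree at most four, this forces all coefficients to zero. But the coefficient of $r^3$ in $R$ is always $2$. This contradiction completes the proof. ∎

## Laplace, Penrose and the Kerr black hole

Laplace's argument rests on the energy integral $v^2=v_\infty^2+2M/r$. The square root in the theorem is the same expression, with $e^2-1$ in place of $v_\infty^2$. Oberth observed in 1929 that a rocket should burn where this speed is greatest. For a star, the surface limits the depth of the burn. For a black hole the limit comes from the need to return, and the theorem locates it at $r_c(e)$, which moves inward as the diver gains energy.

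Energy extraction by a break-up in the ergosphere is due to Penrose (Riv. Nuovo Cimento 1 (1969) 252). The classical limits are those of Bardeen, Press and Teukolsky, cited above, and of Wald (Astrophys. J. 191 (1974) 231). Step **2** is the infinitesimal form of Wald's inequality. These limits concern the event of the break-up and leave open whether that event can be reached from infinity and left again. Pavlov and Zaslavskii (arXiv:2111.09240) relate the Oberth and Penrose effects and compute the efficiency of burns in the Schwarzschild metric.

Henriques and Natário (arXiv:1105.5235) formulated the minimization of $\Lambda$ in general relativity and derived necessary conditions for an optimum, extending Lawden's Newtonian theory. Natário (arXiv:1207.3179) applied them to escape from circular orbits.

The closest work is that of Le (arXiv:2601.19616), who simulated equatorial rocket flybys of a Kerr hole under prescribed steering laws. He found a gain with escape only for $a\gtrsim0.89$, and found one impulse more economical than the continuous controllers he tried. He stresses that these findings are specific to his protocol.

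Certifying an optimum by a monotone function is a standard device of control theory, going back to Carathéodory and Bellman. What is new here is the function $\Psi$, the comparison in steps **5** and **6** that covers motion off the equator, and the resulting exact value.

## The Diver's Gain

**12)** Let the diver have rest mass $m$ and energy $E=me$, fuel included. If his exhaust has speed at most $v\le1$, the relativistic rocket equation (Ackeret, Helv. Phys. Acta 19 (1946) 103; Henriques and Natário, §2) gives
$$m_1\le m_0\exp(-\Lambda/v),$$
with equality when the exhaust speed is $v$ throughout.

The case $v=1$ also covers any sequence of break-ups in which one fragment is followed. If that fragment has mass $m'$ and rapidity $\chi$ relative to its parent, the causal momentum of the remainder requires $m-m'\cosh\chi\ge m'\sinh\chi$. This is $m'\le m\exp(-\chi)$. An escaping massless fragment of momentum $k$ is a limit of escaping massive ones, with momenta $(1-\varepsilon)k+\varepsilon p$, where $p$ is the parent's momentum.

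**13)** A dive with $e_1<e_0$ loses energy. For $e_1\ge e_0$ the theorem gives
$$\sup\frac{E_1}{E_0}=\exp\int_{e_0}^{e_1}\Big(\frac1e-\frac1{v\sqrt{e^2-1+2/r_c(e)}}\Big)\,de .$$
This is exact for every spin, exhaust speed, arrival speed and departure speed.

**14)** Let the diver start from rest, $e_0=1$, and allow $v=1$. The integrand has the sign of $2-r_c(e)$, so it can change sign only from negative to positive. The supremum of $E_1/E_0$ over all dives is therefore $\max(1,\Gamma(a))$, where $\Gamma(a)$ is the limit of the expression in step **13** as $e_1\to\infty$.

For $0<a<1$, step **7** gives
$$\log\Gamma=\log\frac{1+\sqrt{2/r_{\rm mb}}}2+\beta(r_{\rm mb})-\beta(r_{\rm ph}).$$
It also gives $\beta'=1/(r^2w(e_c+w))$, with $w^2=e_c^2+G=\Delta/(rD)$. Hence
$$\boxed{\;\Gamma(a)=\frac{1+\sqrt{2/r_{\rm mb}}}{2}\,\exp\int_{r_{\rm ph}}^{r_{\rm mb}}\frac{(r^2-3r+2a\sqrt r)\,dr}{\sqrt{r\Delta}\,\big(r^2-2r+a\sqrt r+\sqrt{r\Delta}\big)}\;}$$
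By continuity this extends to $a=0$. At $a=1$, step **13** gives $\Gamma=(1+\sqrt2)/2$.

**15)** We have
$$\partial_a\log e_c=\sqrt r\,\Big(\frac1{D+r-a\sqrt r}-\frac1D\Big)<0 .$$
So $r_c(e)$ decreases with the spin, and $\Gamma$ is continuous and strictly increasing. For $a<1$, inserting $r_{\rm ph}<r_c<r_{\rm mb}$ in step **13** yields
$$\frac{1+\sqrt{2/r_{\rm mb}}}2<\Gamma(a)<\frac{1+\sqrt{2/r_{\rm ph}}}2 .$$
Now $r_{\rm ph}=2$ at $a=1/\sqrt2$, and $r_{\rm mb}=2$ at $a=2\sqrt2-2$. There is thus a unique spin $a_*$ with
$$\Gamma(a_*)=1,\qquad 1/\sqrt2<a_*<2\sqrt2-2 .$$
*A diver starting from rest at infinity can return with more energy than he took along if and only if $a>a_*$.*

**16)** For $a=0$ the cost is elementary. Use the orbital speed $\nu=(r_c-2)^{-1/2}\in[1/\sqrt2,1)$ as variable. Then $e=[(1-\nu^2)(1+2\nu^2)]^{-1/2}$, and the integrand of the theorem becomes $[(1-\nu^2)^{-1}-2(1+2\nu^2)^{-1}]\,d\nu$. So
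$$\inf\Lambda=\Big[\operatorname{artanh}\nu-\sqrt2\arctan(\sqrt2\,\nu)\Big]_{\nu_0}^{\nu_1}.$$

## What the result says about the ergosphere

The familiar limit for the Penrose process is $E_1/E_0\le\frac12(1+\sqrt{2/r_+})$ (Chandrasekhar, *The Mathematical Theory of Black Holes*, 1983, §65). It leaves room for a gain at every nonzero spin. For a round trip from rest at infinity, step **14** replaces it by the exact value. That value is strictly smaller for all $0<a<1$, even though arbitrarily many burns are allowed.

For orientation, Simpson's rule applied by hand to the boxed formula gives $a_*\approx0.765$. At $a=0.9$ it gives a gain of about $5.5\%$, against the familiar $9.0\%$. None of the proofs uses these decimals.

Step **15** also shows that extraction with escape begins below the empirical value $0.89$, since $2\sqrt2-2<0.83$. Step **11** shows that, for prescribed arrival and departure speeds and $0<a<1$, a suitable continuous spiral beats every single impulse.

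Schiller's page can therefore profit only from a whirlpool that turns fast enough. His best course is to let it carry him round many times, sinking slowly and always staying outside the circle on which light itself revolves.

## PS

The diver is a test body. Self-force and gravitational radiation are neglected, and the duration of the spiral grows without bound as its cost approaches the infimum.

We have followed one returning body, and have not counted energy carried off by escaping exhaust. Collisions with other bodies are a different problem, with larger gains (Schnittman, arXiv:1410.6446) and their own spin threshold (*A Global Spin Threshold for the Collisional Penrose Process in Kerr Spacetime*, arXiv:2612.41968).
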